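# Cubic loss of coercivity at global minimizers of the Ginzburg–Landau energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse coercivity constant $\rho_u(\kappa)$ of the Ginzburg–Landau Hessian at global minimizers. Henning proved $\rho_u(\kappa)\gtrsim\kappa^2$ for local minimizers with bounded kernel dimension. For planar global minimizers we improve this to $\rho_u(\kappa)\gtrsim\kappa^3$, provided the magnetic potential is $C^3$ near one point where the field is nonzero. The exponent is optimal: for generic $C^3$ potentials on a square, $\rho_u(\kappa)=\kappa^{3+o(1)}$ along a sequence of parameters. In three dimensions we obtain $\kappa^3/\log\kappa$ for a class of fields that includes the constant ones. Finally, we construct a fixed bounded potential whose nondegenerate global minimizers have almost exponentially large $\rho_u(\kappa)$. This disproves the conjectured polynomial bound for bounded potentials.

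## 1 Introduction

A superconductor occupying $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, under a prescribed magnetic potential $A$ is modelled by minimizers of

$$E(u)=\frac12\int_\Omega\Big|\frac i\kappa\nabla u+Au\Big|^2+\frac14\int_\Omega(1-|u|^2)^2,\qquad\kappa\ge1 .$$

How hard it is to compute a minimizer depends on the inverse coercivity constant

$$\rho_u(\kappa)=\sup_{0\ne v\,\perp_{L^2}\ker E''(u)}\frac{\|v\|_{L^2}^2+\kappa^{-2}\|\nabla v\|_{L^2}^2}{\langle E''(u)v,v\rangle},$$

see [3, 5]. For instance, the analysis of finite elements of degree $p$ in [3] requires $\kappa^{d/2}\rho_u(\kappa)(h\kappa)^p\lesssim1$. Döding [4, Conjecture 1] conjectured, with numerical support, that $\rho_u(\kappa)$ grows polynomially at nondegenerate global minimizers, for every Lipschitz domain and every bounded potential in the Coulomb gauge.

The closest analytical work is that of Henning [8]. He proved $\rho_u(\kappa)\gtrsim\kappa^2$ for local minimizers with bounded kernel dimension, and showed that vortex-free subcritical states attain this rate. He also found metastable states on an annulus with $\rho_u\simeq\kappa^4$, and branches of such states along which $\rho_u$ blows up. Upper bounds for global minimizers are left open there.

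Our first result is that global minimizers in a nonzero planar field lose a further power of $\kappa$. The test functions in [8] vary the phase and leave the vortices in place. Ours also move the vortices, along a flow that preserves the magnetic field. They are rigorous counterparts of Tkachenko's shear modes of a vortex lattice [2, 16], but we need no lattice structure. In the plane, the resolution condition above therefore forces $h\lesssim\kappa^{-1-4/p}$, instead of $h\lesssim\kappa^{-1-3/p}$.

Next we show that the exponent $3$ cannot be raised. A $C^3$-small perturbation of the potential pins the vortices and gives $\rho_u\lesssim\kappa^3(\log\kappa)^{16}$. We know of no earlier polynomial upper bound for global minimizers with vortices.

Finally, we answer the question of general upper bounds in the negative. For a fixed bounded potential, $\rho_u$ can exceed any prescribed rate $e^{o(\kappa)}$. For a smooth potential it can blow up at a finite $\kappa$ along global minimizers.

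Several tools are borrowed. Second inner variations are standard in stability questions [9, 11]. The ball construction is taken from [13], and our use of it is close in spirit to the Lorentz space estimates of [14]. We also use the averaged projections of [7] and the classification of entire minimizers [10, 12, 15]. Lemma 2.6 is a variant of a classical idea from perturbed optimization [6].

Section 2 states the results. The lower bounds are proved in Section 3, optimality in Section 4, and the counterexamples in Section 5.

## 2 Analytical setting and main results

### 2.1 Notation

Throughout, $\Omega$ is a bounded Lipschitz domain. A potential $A\in L^\infty(\Omega;\mathbb R^d)$ is *admissible* if $\operatorname{div}A=0$ and $A\cdot\mathbf n=0$ weakly. All potentials on $\Omega$ are assumed admissible. Function spaces are regarded as real spaces. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_S$ for the norm of $L^2(S)$, and $\mathbb D_r(x)$ for discs. In the plane, $\xi^\perp=(-\xi_2,\xi_1)$.

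Stationary states satisfy $|u|\le1$. A stationary state is *stable* if $E''(u)\ge0$. We then denote the $L^2$-eigenvalues of $E''(u)$ by $0\le\lambda_1\le\lambda_2\le\dots$ and put $m(u)=\dim\ker E''(u)$. We call $u$ *nondegenerate* if $u\neq0$ and $\ker E''(u)=\mathbb R\,iu$. This implies the Morse–Bott condition of [8], which we do not otherwise assume. By Gårding's inequality,

$$\lambda_{m(u)+1}^{-1}\le\rho_u(\kappa)\le C\big(1+\lambda_{m(u)+1}^{-1}\big).\tag{2.1}$$

By the min–max principle, $\lambda_n$ is at most the largest Rayleigh quotient of any $n$ nonzero functions with disjoint supports.

Set $B=\operatorname{curl}A$, $a=\kappa A$, $\nabla_a=\nabla-ia$, $\ell=\kappa^{-1/2}$ and $\Lambda=\log\kappa$. We work with the rescaled quantities

$$e=\tfrac12|\nabla_au|^2+\tfrac{\kappa^2}4(1-|u|^2)^2,\qquad G(u;S)=\int_Se,\qquad Q(v,z)=\kappa^2\langle E''(u)v,z\rangle,$$

and write $G(u)=G(u;\Omega)=\kappa^2E(u)$ and $Q(v)=Q(v,v)$. The current and its linearization are

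$$J=\operatorname{Im}(\bar u\nabla_au),\qquad J'v=\operatorname{Im}(\bar u\nabla_av+\bar v\nabla_au).$$

For real Lipschitz $\varphi$ one has $\langle G'(u),i\varphi u\rangle=\int J\cdot\nabla\varphi$. At a stationary state, this identity and its derivative give

$$\int J\cdot\nabla\varphi=0,\qquad Q(v,i\varphi u)=\int J'v\cdot\nabla\varphi,\qquad Q(i\varphi u)=\int|u|^2|\nabla\varphi|^2.\tag{2.2}$$

Constants depend only on the fixed data unless indicated otherwise.

### 2.2 Main results

**Theorem 2.1 (Lower bound of order $\kappa^3$).** *Let $d=2$, and let $A$ be $C^3$ near a point of $\Omega$ at which $B\ne0$. There are $c,C,\kappa_0>0$ such that, for $\kappa\ge\kappa_0$, every global minimizer satisfies*

$$\lambda_n\le C\,n^2\kappa^{-3}\quad\text{for all }n\ge1,\qquad\text{and hence}\qquad\rho_u(\kappa)\ge c\,\frac{\kappa^3}{m(u)^2}.$$

On a simply connected planar domain, the only $C^3$ potential not covered is $A=0$. In that case the minimizers are constant and $\rho_u\simeq\kappa^2$.

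**Theorem 2.2 (Stable states and three dimensions).** *Assume either the hypotheses of Theorem 2.1 or the following: $d=3$, $\Omega$ is smooth, $A\in C^\infty(\overline\Omega)$, and some field line of $B$ runs through $\Omega$ between two boundary points at which it is transversal to $\partial\Omega$. Then, for $m\in\mathbb N$ and $\kappa\ge\kappa_m$, every stable state with $m(u)\le m$ satisfies*

$$\rho_u(\kappa)\ge c_m\,\frac{\kappa^2}{E(u)}.$$

*If $d=3$ and $u$ is also a global minimizer, then $\rho_u(\kappa)\ge c_m\kappa^3/\log\kappa$.*

By Sard's theorem, the three-dimensional hypothesis holds for every nonzero constant field.

For the upper bound let $\Omega=(0,1)^2$ and $\mathbb T=\mathbb R^2/(2\mathbb Z)^2$. A vector field on $\mathbb T$ is *symmetric* if its $j$-th component is odd in $x_j$ and even in the other variable. Let $\mathcal X$ be the Banach space of symmetric divergence-free $C^3$ fields. These fields are admissible on $\Omega$, and Theorem 2.1 applies to all of them except $0$. The trigonometric test potential of [4] belongs to $\mathcal X$.

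**Theorem 2.3 (The exponent $3$ is optimal).** *Let $\Omega=(0,1)^2$.*

*(i) For every $A_0\in\mathcal X$ and every sufficiently large $\kappa$ there is $A\in\mathcal X$ with $\|A-A_0\|_{C^3}\le C/\log\kappa$ for which all global minimizers are nondegenerate and*

$$\rho_u(\kappa)\le C\kappa^3(\log\kappa)^{16}.$$

*(ii) For every $A$ in a residual subset of $\mathcal X$ there is a sequence $\kappa_j\to\infty$ along which all global minimizers are nondegenerate and*

$$\kappa_j^3\lesssim\rho_u(\kappa_j)\lesssim\kappa_j^3(\log\kappa_j)^{17}.$$

**Theorem 2.4 (No general upper bound for global minimizers).**

*(i) Let $\Omega\subset\mathbb R^2$ be any bounded Lipschitz domain and let $0\le\gamma(\kappa)=o(\kappa)$. There is an admissible $A$ such that, for $m\in\mathbb N$ and $\kappa\ge\kappa_m$, every stable state with $m(u)\le m$ satisfies*

$$\rho_u(\kappa)\ge e^{\gamma(\kappa)}.$$

*Moreover, all global minimizers are nondegenerate for $\kappa$ in an open dense subset of a half-line.*

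*(ii) Let $\Omega=\{\frac1{10}<|x|<\frac15\}$ and $A=e_\theta/|x|$. There is $\kappa^*\in(1,\frac32)$ such that, for $1\le\kappa<\kappa^*$, the global minimizer is unique up to phase, nonvanishing and nondegenerate, while $\rho_u(\kappa)\to\infty$ as $\kappa\uparrow\kappa^*$.*

Part (i) disproves the conjecture of [4] under its stated assumptions. Part (ii) answers the question posed after [8, Theorem 2.6].

The potential in (i) is discontinuous. We do not decide whether a given smooth potential obeys a polynomial bound for all large $\kappa$. We also do not claim that the logarithms in Theorems 2.2 and 2.3 are necessary.

### 2.3 Three auxiliary lemmas

The first lemma is the mass bound of [8, Section 3], made uniform in the potential.

**Lemma 2.5.** *Let $A_0$ be admissible and let $U\subset\Omega$ be open and nonempty. There are $c,\kappa_0>0$ such that $\|u\|_U\ge c$ whenever $\kappa\ge\kappa_0$, $\|A-A_0\|_\infty\le\frac14$ and $u$ is stable for $A$.*

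*Proof.* Near a Lebesgue point of $A_0$ we find $0\neq\chi\in C_c^\infty(U;[0,1])$ and a constant vector $q$ with $\|(A_0-q)\chi\|\le\frac14\|\chi\|$. For large $\kappa$, testing the Hessian with $\chi e^{i\kappa q\cdot x}$ gives $0\le\frac12\|\chi\|^2-\|\chi\|^2+3\|\chi u\|^2$. ∎

**Lemma 2.6.** *Fix $\kappa$ and $a_0=\kappa A_0$. Let $\mathcal H$ be a Hilbert space and let $\mathcal T:\mathcal H\to C^0(\overline\Omega;\mathbb R^d)$ be a compact linear map with admissible values. Take its norm and adjoint as a map into $L^2$. There is $g\in\mathcal H$ with $\|g\|_{\mathcal H}^2\le\kappa^2|\Omega|/2$ such that every global minimizer for $a=a_0+\mathcal Tg$ satisfies*

$$g=\mathcal T^*J,\qquad\|\mathcal T^*J'v\|_{\mathcal H}^2\le(1+\|\mathcal T\|^2)\,Q(v)\quad\text{for all }v\in H^1(\Omega).$$

*Proof.* Indicate the potential by a subscript, and minimize $G_{a_0+\mathcal Tg}(u)+\frac12\|g\|_{\mathcal H}^2$ jointly in $(u,g)$ by the direct method. Comparison with $(0,0)$ bounds $g$. Every global minimizer for $a_0+\mathcal Tg$ forms a minimizing pair with this same $g$. Since

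$$G_{a+\alpha}(u)=G_a(u)-\int\alpha\cdot J+\tfrac12\int|\alpha|^2|u|^2,$$

the first-order condition is $g=\mathcal T^*J$. The second-order condition implies

$$Q(v)-2(h,\mathcal T^*J'v)_{\mathcal H}+(1+\|\mathcal T\|^2)\|h\|_{\mathcal H}^2\ge0\qquad\text{for all }h\in\mathcal H .$$

Now minimize over $h$. ∎

**Lemma 2.7.** *For $t\ge0$, the set of pairs $(A,\kappa)$ for which all global minimizers are nonzero and have $\lambda_2>t$ is open, with the $L^\infty$ topology on admissible potentials.*

*Proof.* Let $(A_j,\kappa_j)\to(A,\kappa)$. A subsequence of any corresponding global minimizers converges weakly in $H^1$ to a global minimizer. The convergence is strong because the energies converge. The Hessians then converge as bounded forms on $H^1$, and their eigenvalues converge by Gårding's inequality and the min–max principle. So the complement is closed. ∎

## 3 Proof of the lower bounds

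In this section $\kappa$ is large. If $d=2$, we fix a small open square $T\Subset\Omega$ such that $A\in C^3$ and $B>0$ near $\overline T$. The sign is no restriction, by the symmetry $(u,A)\mapsto(\bar u,-A)$. Stationary states are $C^2$ near $\overline T$.

If $d=3$, the field lines near the given one fill a tube $T=\Theta(T_0\times(0,1))$. Here $T_0$ is a square, and $\Theta$ is a smooth embedding of $\overline{T_0}\times[0,1]$ that maps vertical segments to field lines and both ends into $\partial\Omega$. The closed form $\Theta^*dA$ annihilates the vertical direction. It therefore equals $B_0(y)\,dy_1\wedge dy_2$ with $y\in T_0$, and we may assume $B_0>0$. Hence $\Theta^*A$ is gauge equivalent to a planar potential on $T_0$.

### 3.1 The energy in $T$ and the proof of Theorem 2.2

**Lemma 3.1.** *Every global minimizer satisfies $G(u;T)\le C\kappa\Lambda$. If $d=2$, then*

$$G(u;T)\le\frac{\kappa\Lambda}4\int_TB+C\kappa.\tag{3.1}$$

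*Proof.* Let $\eta=\sin\min\{\kappa\operatorname{dist}(\cdot,\Omega\cap\partial T),\frac\pi2\}$. Then $|\nabla\eta|\le\kappa\sqrt{1-\eta^2}$, so $|\nabla_a(\eta z)|^2\le|\nabla_az|^2+\kappa^2$ whenever $|z|\le1$. Moreover, $\eta=1$ outside a set of measure $C/\kappa$. Comparing $u$ with the function equal to $\eta z$ in $T$ and to $\eta u$ outside gives

$$G(u;T)\le G(z;T)+C\kappa\qquad\text{for all }z\in H^1(T),\ |z|\le1 .$$

Let $d=2$. Cover $T$ by strips of height $\ell$, and cut the strips into rectangles $R_j$ with $\kappa\int_{R_j}B=2\pi$. Their widths are comparable to $\ell$, and at most $\frac\kappa{2\pi}\int_TB+C\sqrt\kappa$ of them meet $T$. In $R_j$, with center $x_j$, solve $\Delta h=2\pi\delta_{x_j}-\kappa B$ with zero Neumann data.

The field $\nabla^\perp h$ has zero tangential component on each $\partial R_j$, so $\operatorname{curl}(a+\nabla^\perp h)=2\pi\sum_j\delta_{x_j}$ in $T$. Thus $a+\nabla^\perp h=\nabla\vartheta$ with $e^{i\vartheta}$ single valued. Put $z=\min\{1,\kappa|x-x_j|\}\,e^{i\vartheta}$ in $R_j\cap T$. By scaling, the gradient of $h-\log|x-x_j|$ is bounded by $C$ in $L^2(R_j)$ and by $C/\ell$ pointwise on $\mathbb D_{c\ell}(x_j)$. Each rectangle therefore contributes at most $\pi\log(\kappa\ell)+C=\frac\pi2\Lambda+C$. This proves (3.1).

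If $d=3$, perform this construction on $T_0$, extend it constantly in the vertical variable, and transport it to $T$ by $\Theta$ and the gauge transformation. The energy changes by a bounded factor. ∎

We shall repeatedly use the following fact. If $u$ is stationary and $u_t=u-tv+o(t)$ in $H^1$, then $G(u_t)=G(u)+\frac{t^2}2Q(v)+o(t^2)$.

*Proof of Theorem 2.2.* If $d=2$, take $0\ne\psi\in C_c^\infty(T;\mathbb R)$ and $\xi=\nabla^\perp\psi/B$. If $d=3$, do the same on $T_0$ with $B_0$, and transport $\psi$ and $(\xi,0)$ by $\Theta$. In both cases $\xi$ is tangent to $\partial\Omega$ and $\iota_\xi\,dA=-d\psi$. Let $\Phi_t$ be the flow of $\xi$, and define $u_t$ by

$$u_t\circ\Phi_t=ue^{i\vartheta_t},\qquad\vartheta_t=\int_0^t(a\cdot\xi-\kappa\psi)\circ\Phi_s\,ds .$$

Since $u\in H^2(T)$, we have $u_t=u-tv+o(t)$ in $H^1$, where

$$v=\xi\cdot\nabla_au+i\kappa\psi u .$$

Cartan's formula gives $\Phi_t^*a=a+d\vartheta_t$. Therefore

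$$G(u_t)=\int_\Omega\Big(\tfrac12|D\Phi_t^{-\top}\nabla_au|^2+\tfrac{\kappa^2}4(1-|u|^2)^2\Big)\det D\Phi_t,$$

and so $Q(v)\le CG(u;T)$. By Lemma 2.5, $\|v\|\ge c\kappa-CG(u;T)^{1/2}$.

If $G(u;T)\le\delta\kappa^2$ with $\delta$ small, the Rayleigh quotient of $v$ for $E''(u)$ is thus at most $C\kappa^{-4}G(u;T)$. Otherwise $i\psi u$ satisfies such a bound, by (2.2) and Lemma 2.5. Using $m+1$ functions $\psi$ with disjoint supports, we get $\lambda_{m+1}\le C_m\kappa^{-4}G(u;T)$. Both claims follow from (2.1) and Lemma 3.1. ∎

### 3.2 The energy between the vortices

From now on $d=2$. The preceding proof loses a logarithm because the flow shears each vortex. We shall make $\xi$ locally constant on a set that carries all but $O(\kappa)$ of the energy.

**Proposition 3.2.** *Let $u$ be a global minimizer, and let $T'$ be the square concentric with $T$ of half the side length. There is a measurable set $S\subset T$ with*

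$$G(u;S)+\sqrt\kappa\int_{T'}|J|\le C\kappa\tag{3.2}$$

*and the following property. For every Lipschitz field $\xi$ supported in $T'$ there is a Lipschitz field $\Pi\xi$, supported within distance $C\ell$ of $\operatorname{supp}\xi$, such that*

$$|\Pi\xi-\xi|\le C\ell\,\|D\xi\|_\infty,\qquad|D\Pi\xi|\le C\,\|D\xi\|_\infty\mathbf 1_S.\tag{3.3}$$

In this subsection we measure lengths in units of $\ell$. Then $e=\frac12|\nabla_au|^2+\frac1{4\ell^2}(1-|u|^2)^2$, the field $\operatorname{curl}a$ is bounded, and $T$ has side length of order $\sqrt\kappa$. Energies are unchanged, and we omit $u$ from $G(u;\cdot)$. We use the following case of [13, Theorem 4.1].

**Ball construction.** *Let $\ell$ be small, $G(U)\le\ell^{-1/2}$ and $C\ell^{1/4}<r<1$. Put $U_\ell=\{x\in U:\operatorname{dist}(x,\partial U)>\ell\}$. There are finitely many disjoint closed discs of total radius $r$ that cover $U_\ell\cap\{||u|-1|\ge\ell^{1/8}\}$. Let $V$ be the part of $U_\ell$ that they cover, and let $D$ be the sum of the absolute degrees of $u$ around those contained in $U_\ell$. If $D\ne0$, then*

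$$G(V)+\frac{r^2}2\int_V(\operatorname{curl}a)^2\ge\pi D\Big(\log\frac r{D\ell}-C\Big).$$

Let $K\subset T$ be a closed unit square with sides parallel to those of $T$. For $t\in(0,1)$, let $y_K(t)$ be the sum of the integrals of $e$ over the horizontal and the vertical segment of $K$ at position $t$. Define

$$X(K)=\Big(\int_0^1y_K^{2/3}\Big)^{3/2},\qquad Y(K)=2+\int_{\partial K}e,\qquad\nu(K)=\frac1{2\pi}\int_K\operatorname{curl}(J+a).$$

**Lemma 3.3.** $\;G(K)\ge\frac\pi2\Lambda\,\nu(K)+cX(K)-CY(K)^{2/3}$.

*Proof.* Hölder's inequality gives $X\le2G(K)$, and Stokes' theorem gives $|\nu|\le CY^{1/2}$. If $Y\ge\Lambda^6$, then $\Lambda|\nu|\le CY^{2/3}$. If $Y\le\Lambda^6$ and $G(K)\ge\Lambda^5$, then $\frac\pi2\Lambda|\nu|\le\frac12G(K)$. The claim follows in both cases, so assume $Y\le\Lambda^6$ and $G(K)\le\Lambda^5$.

One-dimensional interpolation gives $(1-|u|^2)^2\le C\ell Y$ on $\partial K$. Hence $u$ has a degree $k$ on $\partial K$, and

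$$|k-\nu|\le C\int_{\partial K}(1-|u|^2)|\nabla_au|\le C\ell Y\le\Lambda^{-1}.$$

Choose a gauge with $|a|\le C$ near $K$. Extend $u|_K$ constantly along rays to the concentric square $U$ of side $1+2/Y$. This adds at most $C$ to the energy.

For $1\le\tau\le\Lambda^{50}$, apply the ball construction in $U$ with $r=1/(10Y\tau)$. Some concentric square contour in $U_\ell\setminus K$ misses all the discs, so $D\ge|k|$. The area formula gives $D\le C\int_U|\nabla u|^2\le C\Lambda^5$. In this range the lower bound increases with $D$, so we may replace $D$ by $|k|$. We obtain

$$0\le G(K\setminus V)\le G(K)-\tfrac\pi2\Lambda\nu+CY^{1/2}\log(Y\tau),$$

which is also true when $k=0$. Put $\mathcal M=G(K)-\frac\pi2\Lambda\nu+C_1Y^{2/3}$. If $C_1$ is large, the case $\tau=1$ shows $\mathcal M\ge Y^{2/3}\geq 1$. For general $\tau$ we get $G(K\setminus V)\le C\mathcal M(1+\log\tau)$.

The positions $t$ whose segments meet $V$ have measure at most $4r\le1/\tau$. Chebyshev's inequality now yields

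$$|\{t:y_K(t)>\tau\mathcal M\}|\le C\,\frac{1+\log\tau}\tau\le C\tau^{-9/10}.$$

For $\tau>\Lambda^{50}$, the last bound follows directly from $G(K)\le\Lambda^5$. Integrating in $\tau$ gives $X\le C\mathcal M$, which is the claim. ∎

*Proof of Proposition 3.2.* *Step 1 (summation).* We integrate Lemma 3.3 over all $z$ with $K_z=z+[0,1]^2\subset T$. The function $\zeta=\int\mathbf 1_{K_z}\,dz$ takes values in $[0,1]$, has bounded gradient, vanishes on $\partial T$, and equals $1$ outside a boundary layer of area $C\sqrt\kappa$. Integrating $\zeta\operatorname{curl}J$ by parts, we find

$$2\pi\int\nu(K_z)\,dz\ge\int_T\operatorname{curl}a-C\sqrt\kappa-C\kappa^{1/4}G(T)^{1/2}.$$

In the original units, the first term on the right is $\kappa\int_TB$. The leading term of (3.1) therefore cancels, and

$$\int X(K_z)\,dz\le C\kappa+C\int Y(K_z)^{2/3}\,dz .$$

Now $Y(K_z)-2$ is the energy of four unit segments. By Fubini's theorem and the definition of $X$, the segments at distance at least $1$ from $\partial T$ contribute at most $C\int X(K_z)^{2/3}dz$. By Hölder's inequality, the others contribute at most $C\kappa^{1/6}G(T)^{2/3}\le C\kappa$. Thus

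$$\int X\le C\kappa+C\kappa^{1/3}\Big(\int X\Big)^{2/3},$$

so $\int X\le C\kappa$. Hence some translate of the unit grid satisfies $\sum_{K\subset T}X(K)\le C\kappa$.

*Step 2 (the set $S$).* For each cell $K\subset T$ of this grid there is $I_K\subset(0,1)$ with $|I_K|\ge\frac78$ on which $y_K\le CX(K)$. Let $S$ be the union of the corresponding horizontal and vertical segments. Then $G(S)\le C\kappa$. Also $\int_K|J|\le C\int_0^1y_K^{1/2}\le C(1+X(K))$. Returning to the original units gives (3.2).

*Step 3 (the operator $\Pi$).* For a grid vertex $z$ near $T'$, let $\chi_z(x)=\chi^1(x_1)\chi^2(x_2)$. Here $\chi^j$ equals $1$ for $|x_j-z_j|\le\frac12$ and $0$ for $|x_j-z_j|\ge1$. Each of the four transition intervals has length $\frac12$ and concerns two cells. The positions in it that are selected for both cells have measure at least $\frac14$, and we let $\chi^j$ vary only there. Then $|\nabla\chi_z|\le C\mathbf 1_S$ and $\sum_z\chi_z\ge1$ near $T'$. The field $\Pi\xi=\sum_z\chi_z\,\xi(z)/\sum_z\chi_z$ satisfies (3.3). ∎

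### 3.3 Proof of Theorem 2.1

We return to the original units and write $b=\kappa B$.

**Lemma 3.4.** *Let $u$ be stationary, let $\varphi\in C_c^\infty(T;\mathbb R)$, and let $\xi$ be a Lipschitz field with compact support in $T$. Put*

$$v=\xi\cdot\nabla_au+i\varphi u,\qquad\theta=b\,\xi^\perp+\nabla\varphi,\qquad R(\xi)=(\xi\cdot\nabla b)\,\xi^\perp+D^2\varphi\,\xi .$$

*Then*

$$\Big|\int b\,\xi^\perp\cdot J\Big|\le C\int|D\xi|\,e,\tag{3.4}$$

$$Q(v)\le C\int\big(|D\xi|^2e+|\theta|^2\big)-\int R(\xi)\cdot J.\tag{3.5}$$

*Proof.* By mollification we may assume that $\xi$ is smooth. Let $\Phi_t=\mathrm{id}+t\xi$, and define $u_t\circ\Phi_t=ue^{i\vartheta_t}$ with $\vartheta_t=\int_0^ta(\Phi_s)\cdot\xi\,ds-t\varphi$. Then $u_t=u-tv+o(t)$ in $H^1$. With $\omega_t=\Phi_t^*a-a-\nabla\vartheta_t$, a change of variables gives

$$G(u_t)=\int\Big(\tfrac12\big|D\Phi_t^{-\top}(\nabla_au-i\omega_tu)\big|^2+\tfrac{\kappa^2}4(1-|u|^2)^2\Big)\det D\Phi_t .$$

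We have $\omega_0=0$ and $\dot\omega_t=b(\Phi_t)D\Phi_t^\top\xi^\perp+\nabla\varphi$. Hence

$$\dot\omega_0=\theta,\qquad\ddot\omega_0=R(\xi)+D\xi^\top\theta-\nabla(\xi\cdot\nabla\varphi).$$

The first derivative of $G(u_t)$ at $t=0$ vanishes, and it equals $-\int\theta\cdot J+O(\int|D\xi|e)$. The second derivative is $Q(v)$, and it equals

$$-\int\ddot\omega_0\cdot J+O\Big(\int|D\xi|^2e+|D\xi||\theta||J|+|\theta|^2\Big).$$

Both claims follow, because $|J|^2\le2e$ and $J$ is orthogonal to gradients. ∎

*Proof of Theorem 2.1.* *Step 1 (choice of squares).* Divide $T'$ into at least $2n$ congruent squares of side $s\simeq n^{-1/2}$. By (3.1) and (3.2), at least $n$ of these squares $P$ satisfy

$$G(u;S\cap P)+\sqrt\kappa\int_P|J|+\Lambda^{-1}G(u;P)\le C\kappa s^2.\tag{3.6}$$

It suffices to find, in each such $P$, a function with Rayleigh quotient at most $C\kappa^{-3}s^{-4}$.

Let $\psi$ be a fixed bump function, rescaled to the middle third of $P$. By (3.6), the mean of $(1-|u|^2)^2$ over $P$ is $O(\Lambda/\kappa)$. Hence $\|\psi u\|^2\simeq s^2$.

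Let $C_0$ be a large constant. If $s\le C_0\ell$, then (2.2) bounds the quotient of $i\psi u$ by $C\kappa^{-2}s^{-2}\le CC_0^2\kappa^{-3}s^{-4}$. So assume $s>C_0\ell$.

*Step 2 (the second variation).* Put

$$\varphi=\kappa\psi,\qquad\xi_0=\nabla^\perp\psi/B,\qquad\xi=\Pi\xi_0,\qquad\eta=(\xi_0\cdot\nabla)\xi_0 .$$

Then $|D^j\xi_0|\le Cs^{-1-j}$ for $j\le2$, and $|D\eta|\le Cs^{-4}$. The fields $\xi$ and $\Pi\eta$ are supported in $P$. Let $v$ be as in Lemma 3.4.

We have $b\,\xi_0^\perp+\nabla\varphi=0$. Differentiating this identity along $\xi_0$ gives $R(\xi_0)=-b\,\eta^\perp$. By (3.3),

$$|\theta|\le C\sqrt\kappa\,s^{-2},\qquad|D\xi|^2+|D\Pi\eta|\le Cs^{-4}\mathbf 1_S,\qquad|R(\xi)+b\,(\Pi\eta)^\perp|\le C\sqrt\kappa\,s^{-4}.$$

Insert these bounds in (3.5), and apply (3.4) to $\Pi\eta$. With (3.6), we obtain

$$Q(v)\le Cs^{-4}\Big(G(u;S\cap P)+\kappa s^2+\sqrt\kappa\int_P|J|\Big)\le C\kappa s^{-2}.$$

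*Step 3 (the norm).* If $C_0$ is large, (3.6) gives

$$(v,i\psi u)_{L^2}=\kappa\|\psi u\|^2+\int\psi\,\xi\cdot J\ge c\kappa s^2-C\sqrt\kappa\,s\ge\tfrac c2\kappa s^2 .$$

Thus $\|v\|\ge c\kappa s$, and $\kappa^{-2}Q(v)/\|v\|^2\le C\kappa^{-3}s^{-4}$. This proves the bound on $\lambda_n$. Since $m(u)\ge1$, the bound on $\rho_u$ follows from (2.1). ∎

## 4 Proof of the optimality of the exponent

We prove Theorem 2.3. Lemma 2.6 provides a potential for which the Hessian controls averages of $J'v$ at all scales below the vortex spacing $\ell$. We then recover $v$ from these averages.

Functions are extended evenly to $\mathbb T$, and vector fields symmetrically. The energy on $\mathbb T$ is a sum of four copies of the energy on $\Omega$. Global minimizers on $\Omega$ therefore extend to global minimizers on $\mathbb T$, and all estimates below are interior estimates.

Put $\epsilon=1/\kappa$. Let $M_r$ denote convolution with a fixed smooth radial probability density, rescaled to have support $\overline{\mathbb D}_r(0)$. Constants may depend on $A_0$, and $\kappa$ is large.

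*Step 1 (choice of the potential).* Let

$$\mathcal R=\{2^k\epsilon:k\in\mathbb Z\}\cap[\epsilon^2,\ell],\qquad\mu_r=\kappa r^4\Lambda^{-3}.$$

The set $\mathcal R$ has $O(\Lambda)$ elements. Let $\mathcal H$ be the space of families $(g_r)_{r\in\mathcal R}$ of symmetric divergence-free $L^2$ fields, and let $\mathcal Tg=\sum_r\sqrt{\mu_r}\,M_rg_r$. Then $\|\mathcal T\|\le1$. Lemma 2.6 yields $A=A_0+\alpha/\kappa\in\mathcal X$ such that every global minimizer $u$ satisfies

$$\alpha=\sum_{r\in\mathcal R}\mu_rM_r^2J,\qquad\mu_r\|M_r\mathbb PJ'v\|^2\le CQ(v)\quad(r\in\mathcal R).\tag{4.1}$$

Here $\mathbb P$ is the orthogonal projection onto divergence-free fields. Since $\|J\|\le C\kappa$, we have $|\nabla\alpha|\le C\sum_r\mu_rr^{-2}\|J\|\le C\kappa$. Hence $|\nabla a|\le C\kappa$.

*Step 2 (local energy bound).* We claim that

$$G(u;\mathbb D_\ell(x))\le C\Lambda^2\qquad\text{for all }x.\tag{4.2}$$

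Use units of $\ell$ centered at $x$, and a gauge with $|a|\le C$ on $\mathbb D_2$. For $1\le r\le2$ let $g(r)=\int_{\mathbb D_r}(1+e)$. The harmonic extension $h$ of $u|_{\partial\mathbb D_r}$ satisfies $|h|\le1$ and

$$\|\nabla h\|^2\le C\|u\|_{\partial\mathbb D_r}\|\partial_\tau u\|_{\partial\mathbb D_r}\le C\sqrt{g'}.$$

Following [7], we project $h$ towards the unit circle. For $|q|<\frac12$ and $|\zeta|\le1$, let $\zeta^*$ be the point where the ray from $q$ through $\zeta$ meets that circle. Put

$$\pi_q(\zeta)=q+\min\{1,|\zeta-q|/\ell\}(\zeta^*-q).$$

Then $|D\pi_q(\zeta)|\le C/\max\{|\zeta-q|,\ell\}$ and $|\pi_q(\zeta)-\zeta|\le C(1-|\zeta|)$. Moreover, $|\pi_q(\zeta)|=1$ unless $|\zeta-q|<\ell$. By averaging over $q$, we find one for which $\pi_q(h)$ has energy at most $C\Lambda\|\nabla h\|^2+C$.

Interpolate linearly between $\pi_q(h)$ and $h$ in a boundary layer of width $\ell$. Up to a constant factor, the additional energy is

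$$\ell^{-2}\int_{\rm layer}(1-|h|)^2\le C\ell^{-1}\int_{\partial\mathbb D_r}(1-|u|)^2+C\|\nabla h\|^2\le C\ell g'+C\sqrt{g'} .$$

Minimality now gives $g\le C\Lambda\sqrt{g'}+C\ell g'$. So for almost every $r$, either $g'/g^2\ge c\Lambda^{-2}$ or $g'/g\ge c/\ell$. The first alternative holds on a set of measure at most $C\Lambda^2/g(1)$. The second holds on a set of measure at most $C\ell\Lambda$, because $1\le g\le C\kappa^2$. These sets cover $(1,2)$, which proves (4.2).

In the original units, (4.2) gives $|M_rJ|\le C\Lambda/r$ for $r\le\ell$. By (4.1),

$$\|\alpha\|_{C^3}\le C\Lambda\sum_r\mu_rr^{-4}\le C\kappa/\Lambda,$$

which is the asserted bound on $A-A_0$.

*Step 3 (the vortex cores).* Take any sequence $\kappa\to\infty$ of such minimizers and any points $y$. Gauge away the constant $a(y)$, and rescale by $\epsilon$ about $y$. The potential becomes $O(\epsilon|x|)$. By elliptic estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution of $-\Delta U=(1-|U|^2)U$ on $\mathbb R^2$ that minimizes the energy under compactly supported perturbations.

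By [10, 12, 15], every such $U$ is either a constant of modulus one or, up to translation and phase, the standard vortex $f(r)e^{\pm i\theta}$. Here $f$ increases from $f(0)=0$ to $1$.

Let $\Sigma=\{|u|\le\frac12\}$ and $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$. Arguing by contradiction, we obtain the following for large $\kappa$:

* (a) $|\nabla_au|\le C\kappa$ and $M_\epsilon|u|^2\ge c$ everywhere.
* (b) For each $\delta>0$ there is $R\geq10$ such that $1-|u|^2\le\delta$ and $|J|\le\delta\kappa$ on $\{d_\Sigma\ge R\epsilon\}$.

By (a), each disc of radius $\epsilon/2$ centered in $\Sigma$ carries energy at least $c$. With (4.2), this gives:

* (c) In any disc of radius $\ell$, the set $\Sigma$ is covered by $C\Lambda^2$ discs of radius $\epsilon$.

*Step 4 (the eigenfunction at the core scale).* Let $v\perp iu$ be an eigenfunction of $Q$ with $\|v\|=1$ and eigenvalue $\lambda=\kappa^2\lambda_2\ge0$. Put $\sigma=(\kappa\Lambda^3\lambda)^{1/2}$. By (2.1), part (i) follows once we show

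$$\sigma\ge c\Lambda^{-13/2}.\tag{4.3}$$

We may assume $\sigma\le1$, so that $\lambda\le\sigma$. By (2.2), $\operatorname{div}J'v=-\lambda\operatorname{Im}(\bar uv)$. Hence $\|J'v-\mathbb PJ'v\|\le C\lambda$, and (4.1) gives

$$\kappa r^2\|M_rJ'v\|\le C\sigma\qquad(r\in\mathcal R).\tag{4.4}$$

Where $f=|u|$ is positive, write $v=u(p+i\phi)$ with $p,\phi$ real. The definition of $J'$ and the eigenvalue equation give

$$J'v=f^2\nabla\phi+2pJ,\qquad-\operatorname{div}(f^2\nabla p)+2\kappa^2f^4p+2J\cdot\nabla\phi=\lambda f^2p.\tag{4.5}$$

On all of $\mathbb T$, define

$$\beta=\frac{M_\epsilon\operatorname{Im}(\bar uv)}{M_\epsilon|u|^2},\qquad N=|v-i\beta u|+\epsilon|\nabla\beta|,$$

$$H^2=\lambda^2\epsilon^4|v|^2+\sum_{r\in\mathcal R,\ r\le\epsilon}(r/\epsilon)^5\epsilon^2|M_rJ'v|^2 .$$

Adding a real multiple of $iu$ to $v$ changes neither $N$ nor $J'v$. By (4.4), $\|H\|\le C\sigma$. We claim that $\|N\|\le C\|H\|$.

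If not, there is a sequence $\kappa_j\to\infty$ with $\|N\|>j\|H\|$. Let $\mathsf k$ be the probability density on $\mathbb R^2$ proportional to $e^{-|x|/\epsilon}$. Integration over $\mathbb T$ shows that some point $y$ satisfies

$$\mathsf k*(N^2+j^2H^2)(y)<2N(y)^2.$$

Let $\bar\beta$ be the mean of $\beta$ on $\mathbb D_\epsilon(y)$. Gauge and rescale $z_j=(v-i\bar\beta u)/N(y)$ about $y$ as in Step 3. By Poincaré's inequality for $\beta$,

$$\|z_j\|_{\mathbb D_\varrho}\le C\varrho^2e^{\varrho/2}\qquad(\varrho\ge1).$$

The functions $z_j$ solve the rescaled linearized equation with right-hand side $\lambda\epsilon^2v/N(y)$, which tends to $0$ in $L^2_{\rm loc}$. So a subsequence converges in $H^1_{\rm loc}$ and locally uniformly to a solution $z$ of the equation linearized at $U$. The bound on $H$ gives $M_{2^{-k}}J'z=0$ for every $k\ge0$, so $J'z=0$. Write $z=U(p+i\phi)$, and use (4.5) with $\kappa=1$ and $\lambda=0$.

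* If $U$ is constant, then $\phi$ is constant and $\Delta p=2p$. Circular means of $p$ about a point where $p\ne0$ would grow like $\varrho^{-1/2}e^{\sqrt2\varrho}$. Hence $p=0$.
* If $U$ is a vortex, then $\nabla\phi=\mp2p\nabla\theta$. So $\phi$, and therefore $p$, depends only on $\theta$. The second equation in (4.5) becomes $p''+4p=2r^2f(r)^2p$ for all $r>0$. Again $p=0$, and $\phi$ is constant.

Thus $z\in\mathbb R\,iU$, and the function $N$ formed from $(U,z)$ vanishes. But its value at the origin is $1$, by locally uniform convergence. This contradiction proves the claim.

We now know that $\|N\|\le C\sigma$. On each disc of radius $2\epsilon$, apply Caccioppoli's inequality to $v-i\bar\beta u$, where $\bar\beta$ is the mean of $\beta$ on that disc. Summing gives $\epsilon\|J'v\|\le C\sigma$. With (4.5) and (a), we conclude that

$$\|v-i\beta u\|+\epsilon\|\nabla\beta\|+\|p\|_{\Sigma^c}+\epsilon\|\nabla\phi\|_{\Sigma^c}\le C\sigma.\tag{4.6}$$

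*Step 5 (improvement away from the cores).* Put $t=\min\{d_\Sigma+\epsilon,\ell\}$ and $w=\kappa t^2$, so that $\epsilon\le w\le1$. We claim that

$$\|w\nabla\beta\|\le C\Lambda^{1/2}\sigma.\tag{4.7}$$

Take $\delta\le\frac1{10}$ and $R$ as in (b). In this step, norms of $p$ and $\phi$ are taken on $\Sigma^c$, and constants without a subscript do not depend on $\delta$ or $R$. On $\{d_\Sigma\le2R\epsilon\}$ we have $w\le C_R\,\epsilon$, so (4.6) controls that region.

Let $\chi$ be a cutoff that vanishes on $\{d_\Sigma\le R\epsilon\}$, equals $1$ on $\{d_\Sigma\ge2R\epsilon\}$, and satisfies $|\nabla\chi|\le\kappa$. Then $|\nabla(\chi w)|\le\frac2R\kappa\chi w+C_R$. Testing the second equation in (4.5) with $\chi^2w^2p$ gives

$$\kappa^2\|\chi wp\|^2\le C_R\,\sigma^2+C\kappa\|\chi wp\|\,\|w\nabla\phi\| .$$

Therefore

$$\kappa\|wp\|\le C_R\,\sigma+C\|w\nabla\phi\|.\tag{4.8}$$

Next cover $\{d_\Sigma\ge2R\epsilon\}$ by Whitney discs $\mathbb D=\mathbb D_r(x)$ with $r\in\mathcal R$ and $t(x)/20<r\le t(x)/10$. The doubled discs $2\mathbb D$ have bounded overlap and lie in $\{d_\Sigma\ge R\epsilon\}$. On them $w\simeq\kappa r^2$, and the field $\mathcal E=J'v-\nabla\phi$ satisfies

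$$|\mathcal E|\le\delta|\nabla\phi|+2\delta\kappa|p|.$$

Let $h$ be harmonic in $2\mathbb D$ with the boundary values of $\phi$. Since $\Delta\phi=\operatorname{div}J'v-\operatorname{div}\mathcal E$,

$$\|\nabla(\phi-h)\|_{2\mathbb D}\le\|\mathcal E\|_{2\mathbb D}+Cr\lambda\|v\|_{2\mathbb D}.$$

By the mean value property, $\nabla h=M_r\nabla h$ in $\mathbb D$. Consequently

$$\|\nabla\phi\|_{\mathbb D}\le\|M_rJ'v\|_{\mathbb D}+C\|\mathcal E\|_{2\mathbb D}+Cr\lambda\|v\|_{2\mathbb D}.$$

Multiply by $\kappa r^2$, square, and sum over the discs. Using (4.4) for each of the $O(\Lambda)$ radii, we get

$$\|w\nabla\phi\|\le C_R\,\sigma+C\Lambda^{1/2}\sigma+C\delta\big(\|w\nabla\phi\|+\kappa\|wp\|\big).$$

Insert (4.8) and fix $\delta$ small. Then $\|w\nabla\phi\|\le C\Lambda^{1/2}\sigma$.

At points $y$ with $d_\Sigma(y)>\epsilon$ we have $\beta=M_\epsilon(f^2\phi)/M_\epsilon f^2$. By Poincaré's inequality, $|\nabla\beta(y)|$ is at most $C$ times the mean of $|\nabla\phi|$ over $\mathbb D_\epsilon(y)$. Elsewhere $w\le4\epsilon$, and (4.6) applies. This proves (4.7).

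*Step 6 (a weighted Poincaré inequality).* Put $W=\|w\nabla\beta\|$. We show that some constant $\beta_*$ satisfies

$$\|\beta-\beta_*\|\le C\Lambda^6W.\tag{4.9}$$

Let $P$ be a square of side $s\in[\epsilon\Lambda^3,\ell]$, and let $P^*=P\cap\{d_\Sigma\ge s\Lambda^{-3}\}$. By (c), both coordinate projections of $P\setminus P^*$ have measure at most $Cs/\Lambda\le s/100$. By Chebyshev's inequality, at least $98\%$ of the horizontal segments of $P$ lie in $P^*$ and carry an oscillation of $\beta$ of at most $10\|\nabla\beta\|_{P^*}$. One vertical segment with the same property meets all of them. Hence the medians of $\beta$ on $P$ and on its four quarters differ by at most

$$30\|\nabla\beta\|_{P^*}\le\frac{30\Lambda^6}{\kappa s^2}\|w\nabla\beta\|_P.\tag{4.10}$$

For dyadic $s$, let $\beta_s$ be equal, on each dyadic square of side $s$, to a median of $\beta$ there. Let $s_0$ and $s_1$ be the smallest and largest dyadic numbers in $[\epsilon\Lambda^3,\ell/2]$. We have three estimates:

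* Poincaré's inequality and $w\ge\epsilon$ give $\|\beta-\beta_{s_0}\|\le C\Lambda^3W$.
* For $s_0<s\le s_1$, (4.10) gives $\|\beta_{s/2}-\beta_s\|\le C\Lambda^6W/(\kappa s)$. These bounds sum to at most $C\Lambda^3W$.
* Apply (4.10) to all $2\times2$ blocks of squares of side $s_1$. The squared differences of $\beta_{s_1}$ between neighbors sum to at most $C\Lambda^{12}W^2$. The discrete Poincaré inequality gives $\|\beta_{s_1}-\beta_*\|\le C\Lambda^6W$.

This proves (4.9). Since $v\perp iu$, the estimates (4.6), (4.7) and (4.9) yield

$$1=\|v\|\le\|v-i\beta_*u\|\le C\Lambda^{13/2}\sigma .$$

This is (4.3), and part (i) is proved.

*Step 7 (generic potentials).* Let $\mathcal O_j$ be the set of $A\in\mathcal X$ for which there is $\kappa\ge j$ such that all global minimizers are nonzero and have $\lambda_2>\kappa^{-3}(\log\kappa)^{-17}$. It is open by Lemma 2.7 and dense by part (i). For $A\ne0$ in the residual set $\bigcap_{j\geq2}\mathcal O_j$, part (ii) follows from (2.1) and Theorem 2.1. ∎

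## 5 Proof of the absence of general upper bounds

The first construction uses a potential that oscillates faster and faster near a family of circles. Oscillations finer than $1/\kappa$ destroy superconductivity. Each circle then acts as an insulating barrier, and the phases on its two sides are almost independent.

*Proof of Theorem 2.4(i).* *Step 1 (the potential).* After a translation, $\overline{\mathbb D}_{2R}(0)\subset\Omega$. Put $r_j=2^{-j}R$ and $\Gamma=\{0,r_1,r_2,\dots\}$. For $k\ge k_0$, with $k_0$ large, let

$$w_k=\sup_{\kappa\ge2^{k-1}}\frac{\gamma(\kappa)+\sqrt\kappa}\kappa,\qquad Z=\Gamma\cup\bigcup_{k\ge k_0}\{t\in2^{-k-2}\mathbb Z:\operatorname{dist}(t,\Gamma)\le2w_k\}.$$

Since $w_k\to0$, the set $Z$ is closed and countable. Let $\Psi(x)=2\operatorname{dist}(|x|,Z)$, and let $g$ be a bounded increasing function on $(R,2R)$ with a dense set of jumps. Define

$$A_0=\begin{cases}\nabla^\perp\Psi,&|x|<R,\\ g(|x|)\,e_\theta,&R<|x|<2R,\\0,&\text{otherwise.}\end{cases}$$

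This is a bounded radial multiple of $e_\theta$, so it is admissible. Also $|A_0|=2$ almost everywhere in $\mathbb D_R(0)$.

*Step 2 (the barriers).* Let $A$ be admissible with $\|A-A_0\|_\infty\le\frac14$, and let $u$ be stable. Let $2^{k-1}\le\kappa<2^k$, with $k$ large depending on $m$. On the layers $L_j=\{||x|-r_j|<w_k\}$, $j\le m+2$, we have $\Psi\le\frac1{4\kappa}$. For $z\in H_0^1(L_j)$, integration by parts gives

$$\Big|\int A_0\cdot\operatorname{Im}(\bar z\nabla z)\Big|=2\Big|\int\Psi\operatorname{Im}(\partial_1\bar z\,\partial_2z)\Big|\le\frac1{4\kappa}\|\nabla z\|^2 .$$

Expanding the square, we get $\|(\frac i\kappa\nabla+A_0)z\|\ge2\|z\|$. Hence $\|(\frac i\kappa\nabla+A)z\|^2\ge3\|z\|^2$.

Test the equation for $u$ with $\eta^2u$, where $\eta=\exp\big(\kappa(w_k-||x|-r_j|)_+\big)-1$. This yields

$$3\|\eta u\|^2\le\|(\tfrac i\kappa\nabla+A)(\eta u)\|^2\le\|\eta u\|^2+\|(\eta+1)u\|^2,$$

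and so $\|\eta u\|\le C$. Thus the integral of $|u|^2$ over the middle half of $L_j$ is at most $Ce^{-\kappa w_k}$.

For $j\le m+1$, let $\varphi_j$ vanish outside the annulus $\{r_{j+1}<|x|<r_j\}$ and rise linearly to $1$ within distance $w_k/2$ of its boundary. By (2.2) and Lemma 2.5, the functions $i\varphi_ju$ have Rayleigh quotients at most $C_me^{-\kappa w_k}$. Since $\kappa w_k\ge\gamma(\kappa)+\sqrt\kappa$, we obtain $\lambda_{m+1}\le e^{-\gamma(\kappa)}$ for $\kappa\ge\kappa_m$. This gives the lower bound on $\rho_u$.

*Step 3 (nondegeneracy).* Let $\mathcal H$ be the $H^2$-closure of the smooth, compactly supported, divergence-free fields in $\Omega$. Let $\mathcal U=\{\alpha\in\mathcal H:\|\alpha\|_\infty<\frac14\}$. Fix $\kappa\ge\kappa_0$, where $\kappa_0$ is given by Lemma 2.5 for $U=\{R<|x|<2R\}$. We show that, for a dense set of $\alpha\in\mathcal U$, all global minimizers for $A_0+\alpha$ are nondegenerate.

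Start from any element of $\mathcal U$, and apply Lemma 2.6 with $\mathcal T$ a small multiple of the embedding of $\mathcal H$. We obtain an arbitrarily close $\alpha\in\mathcal U$ with the following property. If $u$ is a global minimizer for $A=A_0+\alpha$ and $v\in\ker E''(u)$, then $J'v$ is $L^2$-orthogonal to $\mathcal H$. By (2.2), it is also orthogonal to gradients. The Helmholtz decomposition gives $J'v=0$, that is,

$$2\kappa A\operatorname{Re}(\bar uv)=\operatorname{Im}(\bar u\nabla v+\bar v\nabla u).$$

Since $A$ is bounded and divergence-free, $u$ and $v$ lie in $W^{2,q}_{\rm loc}$ for every finite $q$. The right-hand side is therefore continuous. But $A$ jumps across a dense family of circles in $U$. Hence $\operatorname{Re}(\bar uv)=0$ in $U$.

By Lemma 2.5, $u$ has no zeros in some disc contained in $U$. There $v=i\phi u$ with $\phi$ real and $|u|^2\nabla\phi=J'v=0$. So $z=v-icu$ vanishes on this disc for some $c\in\mathbb R$. As an element of the kernel, $z$ satisfies $|\Delta z|\le C_\kappa(|z|+|\nabla z|)$. By unique continuation [1], an $H^2_{\rm loc}$ solution of this inequality that vanishes on an open set vanishes on the whole domain. Thus $v\in\mathbb R\,iu$.

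By Lemma 2.7 and Baire's theorem, a single $\alpha\in\mathcal U$ works for all rational $\kappa\ge\kappa_0$. By Lemma 2.7 again, it works for an open dense set of $\kappa\ge\kappa_0$. Step 2 applies to $A=A_0+\alpha$. ∎

The second example is the Little–Parks transition to the normal state in a small ring.

*Proof of Theorem 2.4(ii).* On the $k$-th angular Fourier mode, the operator $(\frac i\kappa\nabla+A)^2$ acts as the radial Neumann operator $-\kappa^{-2}\Delta+(1-k/\kappa)^2r^{-2}$. Let $\mu(\kappa)$ be its lowest eigenvalue for $k=1$. Then $\mu$ is continuous, $\mu(1)=0$ and $\mu(\frac32)\ge\frac{25}9$. Let $\kappa^*\in(1,\frac32)$ be the first parameter with $\mu=1$.

For $1\le\kappa<\kappa^*$, minimize $E$ among the functions $f(r)e^{i\theta}$ with $f$ real. Since $\mu<1$, this gives a stationary state $u=fe^{i\theta}$ with $f>0$.

Put $L=(\frac i\kappa\nabla+A)^2+f^2-1$. On the mode $k=1$, the positive function $f$ is its ground state, with eigenvalue $0$. Every other mode has a strictly larger potential, because $\kappa<\frac32$. Thus $L\ge0$ and $\ker L=\mathbb Cu$. The identities

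$$E(z)-E(u)=\tfrac12\langle Lz,z\rangle+\tfrac14\big\||z|^2-f^2\big\|^2,\qquad\langle E''(u)v,v\rangle=\langle Lv,v\rangle+2\|\operatorname{Re}(\bar uv)\|^2$$

show that $u$ is nondegenerate and is the only global minimizer up to phase. Finally, $u\perp iu$ and

$$\langle E''(u)u,u\rangle=2\int f^4=2\|u\|^2-2\|(\tfrac i\kappa\nabla+A)u\|^2\le2(1-\mu(\kappa))\|u\|^2 .$$

Hence $\rho_u(\kappa)\ge\frac1{2(1-\mu(\kappa))}\to\infty$ as $\kappa\uparrow\kappa^*$. ∎

## References

1. N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* 36 (1957).
2. G. Baym, Tkachenko modes of vortex lattices in rapidly rotating Bose–Einstein condensates, *Phys. Rev. Lett.* 91 (2003).
3. T. Chaumont-Frelet and P. Henning, The pollution effect for FEM approximations of the Ginzburg–Landau equation, arXiv:2506.07433.
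4. C. Döding, On second-order optimality in the high-$\kappa$ regime of the Ginzburg–Landau model, arXiv:2603.20039.
5. B. Dörich and P. Henning, Error bounds for discrete minimizers of the Ginzburg–Landau energy in the high-$\kappa$ regime, *SIAM J. Numer. Anal.* 62 (2024).
6. I. Ekeland and G. Lebourg, Generic Fréchet-differentiability and perturbed optimization problems in Banach spaces, *Trans. Amer. Math. Soc.* 224 (1976).
7. R. Hardt, D. Kinderlehrer and F.-H. Lin, Stable defects of minimizers of constrained variational principles, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 5 (1988).
8. P. Henning, Sharp coercivity estimates and stability loss for the Ginzburg–Landau energy, arXiv:2611.11429.
9. N. Q. Le, On the second inner variations of Allen–Cahn type energies and applications to local minimizers, arXiv:1408.6481.
10. P. Mironescu, Les minimiseurs locaux pour l'équation de Ginzburg–Landau sont à symétrie radiale, *C. R. Acad. Sci. Paris Sér. I* 323 (1996).
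11. R. Rodiac, Stability conditions for mean-field limiting vorticities of the Ginzburg–Landau equations in 2D, arXiv:2310.01172.
12. E. Sandier, Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\mathbb R^2$, *Proc. Roy. Soc. Edinburgh Sect. A* 128 (1998).
13. E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model*, Birkhäuser, 2007.
14. S. Serfaty and I. Tice, Lorentz space estimates for the Coulombian renormalized energy, arXiv:1105.3960.
15. I. Shafrir, Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\mathbb R^2$, *C. R. Acad. Sci. Paris Sér. I* 318 (1994).
16. V. K. Tkachenko, Stability of vortex lattices, *Sov. Phys. JETP* 23 (1966).
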